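\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Weakly almost square renormings and superreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space has an equivalent almost square norm exactly when it contains $c_0$. We study the corresponding problem for locally and weakly almost square norms. Among the spaces not containing $\ell_1$, we characterize those which have an equivalent weakly almost square norm. The characterization holds in every Banach space if sequences are replaced by nets. We then prove that in every non-superreflexive space one can finitely represent a space with such a renorming. In particular, for every $q>2$ there is a weakly almost square space of type $2$ and cotype $q$. Thus these properties force neither $c_0$ nor $\ell_1$, even locally.
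\end{abstract}

\maketitle

\section{Introduction}

In 2016, Abrahamsen, Langemets and Lima \cite{ALL} introduced three properties which say that the unit ball has many almost square sections. A Banach space $X$ is \emph{locally almost square} (LASQ) if for every $x\in S_X$ there is a sequence $(y_n)$ in $S_X$ with $\|x\pm y_n\|\to1$. It is \emph{weakly almost square} (WASQ) if the sequence can be chosen weakly null. It is \emph{almost square} (ASQ) if, for every finite subset of $S_X$, one sequence works for all of its points. The first two notions go back to Kubiak \cite{K}. He showed that all slices of the unit ball of a LASQ space have diameter two, and that WASQ spaces have the \emph{diameter two property}: the same is true of all non-empty relatively weakly open subsets of the ball.

The isomorphic meaning of the third property is known: a space has an equivalent ASQ norm if and only if it contains $c_0$ (see \cite{ALL} for the separable case and \cite{BLR} in general). For the other two, the literature offers examples but, as far as we know, no result of this kind (see the discussion in the introduction of \cite{RR}). Besides ASQ spaces, the examples include $L_1[0,1]$ and Ces\`aro function spaces \cite{K}, some $L_1$-spaces of vector measures and Lebesgue--Bochner spaces \cite{RR}, and Lipschitz-free spaces over length spaces \cite{HKO,KV}. Each of them contains $c_0$ or $\ell_1$. This leaves the following problem.

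\begin{center}
\emph{Which Banach spaces have an equivalent WASQ or LASQ norm?\\
Must they contain $c_0$ or $\ell_1$?}
\end{center}

Our criterion is stated in terms of midpoints. Given $C\subseteq X$ and $\delta>0$, we call $c\in C$ an \emph{asymptotic $\delta$-midpoint} of $C$ if there is a sequence $(y_n)$ in $X$ such that
\[
\|y_n-y_m\|\geq\delta\quad(n\neq m)\qquad\text{and}\qquad \dist(c\pm y_n,C)\longrightarrow0 .
\]
This is an asymptotic form of the failure to be a $\delta$-strong extreme point in the sense of Kunen and Rosenthal \cite{KR}. For unit balls it is closely related to the failure of asymptotic midpoint uniform convexity \cite{DKRRZ}. We say that $X$ is \emph{WASQ along nets} if, for every $x\in S_X$, every $\eps>0$ and every weak neighbourhood $V$ of $0$, there is $y\in V\cap S_X$ with $\|x\pm y\|\leq1+\eps$. This property lies between WASQ and LASQ.

\begin{theoremA}
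For a Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(1)] $X$ has an equivalent norm which is WASQ along nets.
\item[(2)] There are $\delta>0$ and a non-empty bounded convex set $C\subseteq X$ all of whose points are asymptotic $\delta$-midpoints of $C$.
\end{itemize}
If $X$ does not contain $\ell_1$, they are also equivalent to
\begin{itemize}
\item[(3)] $X$ has an equivalent WASQ norm.
\end{itemize}
\end{theoremA}

No separability is assumed, $C$ may have empty interior, and $\delta$ may be arbitrarily small compared with the diameter of $C$. Nevertheless, the new norm has the extremal constant $1$. This makes condition (2) easy to verify, and it leads to the second result.

\begin{theoremB}
Let $Z$ be a Banach space and let $\U$ be a free ultrafilter on $\N$. The following are equivalent.
\begin{itemize}
\item[(1)] $Z$ is not superreflexive.
\item[(2)] Some separable Banach space which is finitely representable in $Z$ has an equivalent WASQ norm.
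\item[(3)] The ultrapower $Z_\U$ has an equivalent LASQ norm.
\end{itemize}
\end{theoremB}

Hence an isomorphically invariant super-property can rule out WASQ or LASQ norms only if it implies superreflexivity. Applying this to the spaces of Pisier and Xu \cite{PX}, we obtain for every $q>2$ a WASQ space of type $2$ and cotype $q$ (Theorem~\ref{thm:example}). So the second question above has a negative answer, and a WASQ space need not even contain the spaces $\ell_1^n$ uniformly.

The example also bears on the diameter two property. L\'opez-P\'erez and Rueda Zoca \cite{LR} recently constructed, for each $\eps>0$, a strongly regular space in which every non-empty relatively weakly open subset of the ball has diameter at least $2-\eps$. Our space and all its ultrapowers over $\N$ are at once strongly regular and WASQ. In particular, it has the uniform diameter two property studied in \cite{R}.

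We do not settle the first question in every case. For spaces containing $\ell_1$ we characterize only the net version of WASQ, and we characterize LASQ renormability only for ultrapowers.

Theorem A is proved in Section~\ref{sec:results}. Theorem B and the example are in Section~\ref{sec:example}.

We end with notation and background. Banach spaces are real and non-zero, and $B_X$, $S_X$ denote the closed unit ball and the unit sphere of $X$. An inequality involving $\pm$ is meant to hold for both signs, and ``contains'' means ``has a subspace isomorphic to''. A normed space $X$ is \emph{finitely representable} in $Z$ if each finite-dimensional subspace of $X$ embeds $(1+\eps)$-isomorphically in $Z$ for every $\eps>0$. Every ultrapower of $Z$ is finitely representable in $Z$. Conversely, a separable space which is finitely representable in $Z$ embeds isometrically in $Z_\U$ for every free ultrafilter $\U$ on $\N$ \cite{H}. A Banach space is \emph{strongly regular} if each of its non-empty bounded convex subsets has convex combinations of slices of arbitrarily small diameter. This property passes to subspaces, and $Y^*$ has it whenever $Y$ does not contain $\ell_1$ \cite{GGMS}. We refer to \cite{AK} for basic sequences, type and cotype, Rosenthal's $\ell_1$-theorem and James's distortion theorem.

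\section{The Results}\label{sec:results}

The new unit ball is made in two steps. We first add a multiple of $C-C$ to $B_X$, so that every point of the resulting body can be moved in two opposite directions. We then cut the body with functionals which give those moves length one. The cuts must not spoil the moves at other points, and the following biorthogonal system ensures this. Its last step, where a limit functional is subtracted, adapts a device used in \cite{BLR} for uncomplemented copies of $c_0$.

\begin{lemma}\label{lem:system}
Suppose that $X$ satisfies condition \textup{(2)} of Theorem A. Then there are a non-empty bounded countable set $D\subseteq X$ with convex closure, a sequence $(d_n)$ in $D$, a bounded basic sequence $(z_n)$ in $X$ and a bounded sequence $(h_n)$ in $X^*$ such that
\begin{itemize}
\item[(a)] $h_n(z_n)=1$, and $h_m(z_n)=0$ for $m\neq n$;
\item[(b)] $\dist(d_n\pm z_n,D)<1/n$ for every $n$;
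\item[(c)] for every $d\in D$, $x\in X$ and $\eps>0$ there are infinitely many $n$ with $d_n=d$ and $|h_n(x)|<\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $c\in C$ fix a sequence $(y_j^c)$ as in the definition of asymptotic $\delta$-midpoint, and points $c_j^\pm\in C$ with $\|c\pm y_j^c-c_j^\pm\|\to0$. Start with one point of $C$, and let $D$ be the smallest set which contains it and is closed under taking midpoints and under all the maps $c\mapsto c_j^\pm$. Then $D$ is a countable subset of $C$, its closure is convex, and $\dist(d\pm y_j^d,D)\to0$ for each $d\in D$.

\medskip
\noindent\emph{Claim.} Given $d\in D$, a finite set $F\subseteq X^*$ and $\eta>0$, there is $z\in X$ with
\[
\|z\|\geq\delta/2,\qquad |f(z)|<\eta\quad(f\in F),\qquad \dist(d\pm z,D)<\eta .
\]

Indeed, $(y_j^d)$ is bounded because $D$ is. Hence there are arbitrarily large $j<k$ with $|f(y_j^d-y_k^d)|<\eta$ for all $f\in F$. Put $z=(y_j^d-y_k^d)/2$. The point $d\pm z$ is the midpoint of $d\pm y_j^d$ and $d\mp y_k^d$. Since $D$ is closed under midpoints, the last inequality holds when $j$ and $k$ are large. This proves the claim.

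\medskip
Let $(d_n)$ list $D$ in such a way that $N_d=\{n: d_n=d\}$ is infinite for each $d\in D$. Fix numbers $0<\eps_n<1/3$ with $\prod_n(1-3\eps_n)\geq1/2$. We choose $(z_n)$ by Mazur's method. Suppose that $z_1,\dots,z_{n-1}$ have been chosen, and let $E$ be their span. Take a finite set $F\subseteq S_{X^*}$ with $\max_{f\in F}|f(e)|\geq(1-\eps_n)\|e\|$ for all $e\in E$. By the claim there is $z_n$ which satisfies (b) and
\[
\|z_n\|\geq\delta/2,\qquad |f(z_n)|\leq\eps_n\|z_n\|\quad(f\in F).
\]
Then
\[
\|e+tz_n\|\geq(1-3\eps_n)\|e\|\qquad(e\in E,\ t\in\R).
\]
This follows from the triangle inequality if $\|tz_n\|\geq2\|e\|$, and by evaluating at the elements of $F$ otherwise.

Thus $(z_n)$ is a basic sequence with basis constant at most $2$, and it is bounded by (b). Its coefficient functionals have norm at most $8/\delta$. Let $f_n\in X^*$ be norm-preserving extensions of them. For $d\in D$, let $g_d$ be a weak$^*$ cluster point of the sequence $(f_n)_{n\in N_d}$. For fixed $m$ we have $f_n(z_m)=0$ whenever $n\neq m$, so $g_d(z_m)=0$. Put
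\[
h_n=f_n-g_{d_n}.
\]
Then $\|h_n\|\leq16/\delta$ and (a) holds. Finally, $0$ is a weak$^*$ cluster point of $(h_n)_{n\in N_d}$ for each $d\in D$, which gives (c).
\end{proof}

We can now define the norm. The statement below is more precise than Theorem A, and we will use it again in Section~\ref{sec:example}.

\begin{theorem}\label{thm:renorm}
Suppose that $X$ satisfies condition \textup{(2)} of Theorem A. Then there are an equivalent norm $\nn{\cdot}$ on $X$ and a bounded basic sequence $(z_n)$ in $X$ with the following property. For every $x\in X$ with $\nn{x}\leq1$ there are $n_1<n_2<\cdots$ such that
\begin{equation}\label{eq:main}
\nn{z_{n_k}-z_{n_l}}\geq1\quad\text{and}\quad \nn{x\pm(z_{n_k}-z_{n_l})}\leq1+\frac1k\qquad(k<l).
\end{equation}
\end{theorem}

\begin{proof}
Take $D$, $(d_n)$, $(z_n)$ and $(h_n)$ from Lemma~\ref{lem:system}. The set
\[
A=\overline{2(D-D)+B_X}
\]
is closed, convex, symmetric and bounded, and it contains $B_X$. Its Minkowski functional $p$ is therefore an equivalent norm with $p\leq\|\cdot\|$. Since $(h_n)$ is bounded,
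\[
\nn{x}=\max\Big\{p(x),\ \sup_n|h_n(x)|\Big\}
\]
is an equivalent norm too.

Let $\nn{x}\leq1$, put $n_0=0$, and suppose that $n_{k-1}$ has been chosen. As $x\in A$, there are $d,d'\in D$ and $b\in B_X$ with
\[
\|x-2(d-d')-b\|<\frac1{2k}.
\]
By (c) there is $n_k>\max\{n_{k-1},4k\}$ such that $d_{n_k}=d$ and
\begin{equation}\label{eq:small}
|h_{n_k}(x)|<\frac1k .
\end{equation}
By (b) there are $d^\pm\in D$ with $\|d\pm z_{n_k}-d^\pm\|<1/(4k)$. Then $x\pm2z_{n_k}$ is at distance less than $1/k$ from the point $2(d^\pm-d')+b$ of $A$. Hence
\begin{equation}\label{eq:p}
p(x\pm2z_{n_k})\leq1+\frac1k .
\end{equation}

Now let $k<l$ and $y=z_{n_k}-z_{n_l}$. By (a), $\nn{y}\geq h_{n_k}(y)=1$. Since
\[
x\pm y=\tfrac12(x\pm2z_{n_k})+\tfrac12(x\mp2z_{n_l}),
\]
inequality \eqref{eq:p} gives $p(x\pm y)\leq1+1/k$. If $m\notin\{n_k,n_l\}$, then $|h_m(x\pm y)|=|h_m(x)|\leq1$. If $m\in\{n_k,n_l\}$, then \eqref{eq:small} gives
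\[
|h_m(x\pm y)|\leq|h_m(x)|+1\leq1+\frac1k .
\]
This proves \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:sub}
In the setting of Theorem~\ref{thm:renorm}, let $X_0$ be a closed subspace of $X$ containing every $z_n$. Then $(X_0,\nn{\cdot})$ is WASQ along nets. If $X_0$ does not contain $\ell_1$, then it is WASQ.
\end{corollary}

\begin{proof}
Let $x\in X_0$ with $\nn{x}=1$, and take $(n_k)$ as in \eqref{eq:main}. For $k<l$ put
\[
y_{k,l}=\frac{z_{n_k}-z_{n_l}}{\nn{z_{n_k}-z_{n_l}}}\in X_0 .
\]
The denominator is at least $1$, so $\nn{x\pm y_{k,l}}\leq1+1/k$ by convexity. Let $F\subseteq X_0^*$ be finite and $\eta>0$. Since $(z_n)$ is bounded, there are arbitrarily large $k<l$ such that
\[
|f(y_{k,l})|\leq|f(z_{n_k}-z_{n_l})|<\eta\qquad(f\in F).
\]
This proves the first assertion.

If $X_0$ does not contain $\ell_1$, Rosenthal's theorem gives $k_1<k_2<\cdots$ such that $(z_{n_{k_j}})_j$ is weakly Cauchy. The unit vectors $y_j=y_{k_j,k_{j+1}}$ then form a weakly null sequence, and $\limsup_j\nn{x\pm y_j}\leq1$. As $\nn{x+y_j}+\nn{x-y_j}\geq2$, it follows that $\nn{x\pm y_j}\to1$.
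\end{proof}

\begin{proof}[Proof of Theorem A]
Corollary~\ref{cor:sub} with $X_0=X$ shows that (2) implies (1), and that (2) implies (3) when $X$ does not contain $\ell_1$. Clearly (3) implies (1).

It remains to prove that (1) implies (2). Up to the value of $\delta$, condition (2) is unaffected by renorming, so we may assume that $X$ itself is WASQ along nets. Let $c\in B_X$, and write $c=\lambda u$ with $u\in S_X$ and $0\leq\lambda\leq1$. Choose inductively $y_n\in S_X$ and $f_n\in S_{X^*}$ such that
\[
\|u\pm y_n\|\leq1+\frac1n,\qquad |f_m(y_n)|\leq\frac12\quad(m<n),\qquad f_n(y_n)=1 .
\]
Then $\|y_n-y_m\|\geq1/2$ for $m\neq n$, and
\[
\|c\pm y_n\|\leq\lambda\|u\pm y_n\|+(1-\lambda)\leq1+\frac1n .
\]
So (2) holds with $C=B_X$ and $\delta=1/2$.
\end{proof}

Condition (2) passes from a subspace to the whole space. We therefore get the following, with no complementation hypothesis.

\begin{corollary}\label{cor:super}
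If a closed subspace of $X$ has an equivalent norm which is WASQ along nets, then so does $X$. In particular, $X$ has an equivalent LASQ norm.
\end{corollary}

\section{A weakly almost square space of type 2}\label{sec:example}

We now construct convex sets to which Theorem A applies. Let $(e_j)$ be the unit vector basis of the space $c_{00}$ of finitely supported sequences. We use the following theorem of Brunel and Sucheston \cite{BS1,BS2} (see also \cite[Section~2]{OR}). If $Z$ is not superreflexive, then there is a norm on $c_{00}$, finitely representable in $Z$, for which $(e_j)$ is \emph{equal signs additive}. This means that, for all scalars $a_1,\dots,a_n$,
\begin{itemize}
\item[(E1)] $\big\|\sum_ja_je_{k_j}\big\|=\big\|\sum_ja_je_j\big\|$ whenever $k_1<\dots<k_n$;
\item[(E2)] replacing $a_je_j+a_{j+1}e_{j+1}$ by $(a_j+a_{j+1})e_j$ in $\sum_ia_ie_i$ does not increase the norm, and does not change it if $a_ja_{j+1}\geq0$.
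\end{itemize}
Ostrovskii and Randrianantoanina \cite{OR} embedded finitely branching diamond graphs in such spaces by splitting many blocks at once, with independent signs. We borrow this way of producing separated midpoints. The point here is to do it at every element of a convex set.

\begin{proposition}\label{prop:set}
If $Z$ is not superreflexive, then there are a Banach space $Y$, finitely representable in $Z$, and a non-empty convex set $C\subseteq S_Y$ all of whose points are asymptotic $\frac14$-midpoints of $C$.
\end{proposition}

\begin{proof}
Fix a norm on $c_{00}$ as above. Let $W$ be the linear span of the functions $\chi_{[a,b)}$ on $[0,\infty)$, where $0\leq a<b<\infty$. Given $f\in W$ and a partition $P=\{0=t_0<\dots<t_n\}$ such that $f$ vanishes on $[t_n,\infty)$, put
\[
S_Pf=\sum_{j=1}^n\Big(\int_{t_{j-1}}^{t_j}f\Big)e_j .
\]
Call $P$ \emph{adapted} to $f$ if, on each interval $[t_{j-1},t_j)$, either $f\geq0$ or $f\leq0$. By (E1) and (E2), adding points to $P$ does not decrease $\|S_Pf\|$, and it does not change $\|S_Pf\|$ if $P$ is adapted to $f$. Hence $\|f\|:=\|S_Pf\|$ has the same value for all adapted $P$, and
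\begin{equation}\label{eq:partition}
\|S_Pf\|\leq\|f\|\qquad\text{for every }P.
\end{equation}
Given a finite-dimensional subspace of $W$, there is a partition $P$ on whose intervals all its elements are constant. On that subspace $S_P$ is linear and injective, and $\|S_Pf\|=\|f\|$. Thus $W$ is a normed space which is finitely representable in $Z$.

We need two facts about this norm. First, if $I=[a,b)$, then
\begin{equation}\label{eq:delete}
\int_If=0\quad\Longrightarrow\quad\|f-f\chi_I\|\leq\|f\| .
\end{equation}
To see this, take $P$ having $I$ as one of its intervals and such that $f$ is constant on each of the others. Then $P$ is adapted to $f-f\chi_I$ and $S_P(f-f\chi_I)=S_Pf$, so \eqref{eq:partition} applies.

For the second fact, call $u\in W$ a \emph{density} if $u\geq0$ and $\int u=1$. If the densities $u_1,v_1,\dots,u_N,v_N$ are supported in successive disjoint intervals, in this order, then by the definition of the norm
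\begin{equation}\label{eq:lambda}
\Big\|\sum_{i=1}^N(u_i-v_i)\Big\|=\lambda(N):=\Big\|\sum_{i=1}^N(e_{2i-1}-e_{2i})\Big\| .
\end{equation}
By (E1) and the triangle inequality, $\lambda(4N)\leq4\lambda(N)$.

Fix $k\in\N$ and put $N=2^k$. Let $C_k$ be the set of all functions
\[
c=\frac1{\lambda(N)}\sum_{i=1}^N\big(u_i-\chi_{[2i-1,2i)}\big),
\]
where each $u_i$ is a density supported in $I_i=[2i-2,2i-1)$. This set is non-empty and convex, and $C_k\subseteq S_W$ by \eqref{eq:lambda}.

Given such a $c$, choose $\tau_i\in I_i$ with $\int_0^{\tau_i}u_i=1/2$, and put
\[
w_i=u_i\chi_{[0,\tau_i)}-u_i\chi_{[\tau_i,\infty)} .
\]
Then $u_i+w_i$ and $u_i-w_i$ are densities supported in successive subintervals of $I_i$, and their difference is $2w_i$. Let $i\mapsto(r_1(i),\dots,r_k(i))$ be a bijection from $\{1,\dots,N\}$ onto $\{-1,1\}^k$. Define
\[
y_n(c)=\frac1{\lambda(N)}\sum_{i=1}^Nr_n(i)\,w_i\quad(1\leq n\leq k),\qquad y_n(c)=0\quad(n>k).
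\]
Then $c\pm y_n(c)\in C_k$ for every $n$, and in particular $\|y_n(c)\|\leq1$.

Let $n,m\leq k$ be distinct. The set $J=\{i: r_n(i)=1,\ r_m(i)=-1\}$ has $N/4$ elements. The function $y_n(c)-y_m(c)$ has integral zero on every $I_i$. We apply \eqref{eq:delete} successively to the intervals $I_i$ with $i\notin J$, and then \eqref{eq:lambda}. This gives
\begin{equation}\label{eq:sep}
\|y_n(c)-y_m(c)\|\geq\frac1{\lambda(N)}\Big\|\sum_{i\in J}2w_i\Big\|=\frac{\lambda(N/4)}{\lambda(N)}\geq\frac14 .
\end{equation}

Finally, let $Y$ be the ultrapower of the completion of $W$ along a free ultrafilter $\mathcal V$ on $\N$. It is finitely representable in $Z$. The set
\[
C=\{(c_k)_{\mathcal V}: c_k\in C_k\text{ for all }k\}
\]
is a non-empty convex subset of $S_Y$. For $c=(c_k)_{\mathcal V}\in C$, put $y_n=(y_n(c_k))_{\mathcal V}$. Then $c\pm y_n\in C$ for all $n$. If $n\neq m$, then \eqref{eq:sep} holds for $c_k$ as soon as $k\geq\max\{n,m\}$, and so $\|y_n-y_m\|\geq1/4$.
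\end{proof}

\begin{proof}[Proof of Theorem B]
(1)$\Rightarrow$(2). Let $Y$ be given by Proposition~\ref{prop:set}. Suppose first that $Y$ does not contain $\ell_1$. Apply Theorem~\ref{thm:renorm} to $Y$, and let $X=\overline{\Span}\{z_n:n\in\N\}$. This separable space is finitely representable in $Z$, and $(X,\nn{\cdot})$ is WASQ by Corollary~\ref{cor:sub}.

If $Y$ contains $\ell_1$, then $\ell_1$ is finitely representable in $Y$ by James's distortion theorem. Hence $L_1[0,1]$ is finitely representable in $Z$, and $L_1[0,1]$ is WASQ \cite{ALL,K}.

(2)$\Rightarrow$(3). The space in (2) embeds isometrically in $Z_\U$, so Corollary~\ref{cor:super} applies.

(3)$\Rightarrow$(1). All slices of the unit ball of a LASQ space have diameter two. Such a space fails the Radon--Nikod\'ym property, so it is not reflexive. Therefore $Z_\U$ is not reflexive, and $Z$ is not superreflexive.
\end{proof}

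We conclude with the announced example. In its ultrapowers the square sections are exact.

\begin{theorem}\label{thm:example}
For every $q>2$ there is a Banach space $X$ with a Schauder basis such that
\begin{itemize}
\item[(a)] $X$ is WASQ;
\item[(b)] $X$ has type $2$ and cotype $q$, and so contains neither $c_0$ nor $\ell_1$;
\item[(c)] for every free ultrafilter $\U$ on $\N$ and every $x\in S_{X_\U}$ there is a weakly null sequence $(y_j)$ in $X_\U$ with $\|y_j\|=\|x\pm y_j\|=1$ for all $j$;
\item[(d)] $X$ and all these ultrapowers are strongly regular and have the diameter two property.
\end{itemize}
\end{theorem}

\begin{proof}
Pisier and Xu \cite{PX} proved that for every $q>2$ there is a non-reflexive Banach space $Z$ of type $2$ and cotype $q$. The space $Y$ given by Proposition~\ref{prop:set} is finitely representable in $Z$, so it also has type $2$ and cotype $q$. In particular, it does not contain $\ell_1$. Apply Theorem~\ref{thm:renorm} to $Y$, and let $X$ be the closed span of the basic sequence $(z_n)$, endowed with the norm $\nn{\cdot}$. Then (a) follows from Corollary~\ref{cor:sub}. Assertion (b) holds because type and cotype pass to subspaces and to equivalent norms.

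To prove (c), write $x=(x_i)_\U$ with $x_i\in S_X$. For each $i$, let $(n(i,k))_k$ be a sequence of indices satisfying \eqref{eq:main} for $x_i$. Put
\[
v_k=\big(z_{n(i,\,i+k)}\big)_\U\in X_\U\qquad(k\in\N).
\]
The sequence $(v_k)$ is bounded. Taking limits in \eqref{eq:main} along $\U$, we get
\[
\|v_k-v_l\|\geq1\quad\text{and}\quad\|x\pm(v_k-v_l)\|\leq1\qquad(k\neq l).
\]
As $\|x\|=1$, the triangle inequality shows that all these inequalities are equalities. The space $X_\U$ has type $2$, so by Rosenthal's theorem $(v_k)$ has a weakly Cauchy subsequence $(v_{k_j})$. The vectors $y_j=v_{k_j}-v_{k_{j+1}}$ are as required.

For (d), let $E$ be $X$ or one of these ultrapowers. By (a) and (c), $E$ is WASQ, so it has the diameter two property \cite{K}. Since non-trivial type passes to duals, $E^*$ does not contain $\ell_1$. Hence $E^{**}$ is strongly regular \cite{GGMS}, and so is its subspace $E$.
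\end{proof}

The value $q=2$ cannot be reached. By Kwapie\'n's theorem, a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space, and so it is not even LASQ.

\end{document}
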